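\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\dist}{dist}
\newcommand\HF{\mathrm{HF}}
\newcommand\E{\mathbb{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}

\begin{document}

\title{Field theories with Wilson lines and the classification of Markovian holonomy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markovian holonomy field equips each surface with a random holonomy in a compact Lie group, compatibly with cutting and with area-preserving maps. L\'evy attached a convolution semigroup to every regular such field and left open whether the semigroup determines the field. We prove that it does, on all compact surfaces and for all constraints, and we classify the stochastically continuous fields.

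The proof views a holonomy field as a field theory with defects. Its Wilson lines become topological once an invariant state is placed in every face, and this forces the field to be a lattice state sum. We also show that, for regular fields with positive cylinder amplitudes, the normalisation axiom only fixes an area term and an Euler term.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two ways of saying what a two-dimensional gauge theory with compact structure group $G$ is.
\begin{enumerate}
\item One can give a formula. Choose a cell decomposition of the surface, put a Haar distributed group element on each edge, and weight each face $F$ by $Q_{|F|}(h(\partial F))$. Here $|F|$ is the area of the face, $h(\partial F)$ is the holonomy around it, and $Q_t$ is a convolution semigroup on $G$. For the heat kernel this is the Yang--Mills measure \cite{Mi,Dr,Wi,Se}; for other semigroups see \cite{AHH,Le}.
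\item One can list properties. The theory should assign to each surface a measure on holonomies which is invariant under area-preserving maps and behaves well when the surface is cut along a circle. L\'evy \cite{Le} made this precise under the name \emph{Markovian holonomy field}.
\end{enumerate}
It is shown in \cite{Le} that the formula produces Markovian holonomy fields. It is also shown there that every regular field gives rise to a semigroup, and that this semigroup fixes all partition functions. The question left open is whether it fixes the field, that is, whether the list of properties implies the formula. The difficulty is that the cutting axiom says nothing about paths which cross the cut.

The closest earlier work is that of Gabriel \cite{Ga}. He classified regular fields on the plane by means of a de Finetti theorem for braid-invariant sequences, and deduced the law of families of contractible loops for fields on surfaces. As far as we know, the general case, in which loops may run around handles and cross-caps, has remained open. Here we settle it.

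Our argument has a parallel in the work of Davydov, Kong and Runkel on field theories with defects. In \cite[Sec.\,2.4]{DKR} they extract topological data from a metric-dependent theory by means of scale and translation invariant states. Such a state is inserted at a hole whose size and position then do not matter. In \cite[Sec.\,4.1]{DKR} they obtain algebraic identities by moving holes among topological defect lines. For a holonomy field the defect lines are Wilson lines, and the constant function on $G$ is an invariant state. Wilson lines are not topological, but they become so when every face contains a hole carrying this state. We can then replace a line by the average of many parallel copies, separated by holes. The copies have the same law and are mutually orthogonal, which determines that law. Free boundary conditions and long sequences of loops of equal law already appear in \cite{Ga}; we use neither the planar classification nor a de Finetti theorem.

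Section \ref{sec:fields} recalls the axioms and the lattice formula. In section \ref{sec:holes} we study surfaces with holes, and in section \ref{sec:class} we fill the holes in again. Section \ref{sec:norm} deals with fields for which an invariant state is not provided by the axioms and has to be found first. Some open points are listed in section \ref{sec:outlook}, and the standard facts we need are stated in appendix \ref{app}.

The paper has three main results: every stochastically continuous field is given by the lattice formula (theorem \ref{thm:main}); such fields are in bijection with an explicit class of semigroups (theorem \ref{thm:class}); and the normalisation axiom can be dropped for non-degenerate regular fields (theorem \ref{thm:norm}).

\section{Holonomy fields}\label{sec:fields}

We fix a compact Lie group $G$, which may be disconnected or finite, with Haar probability measure $dx$ and a bi-invariant distance $\dist$. The letter $\pi$ runs through the irreducible unitary representations of $G$. We write $V_\pi$, $d_\pi$ and $\chi_\pi$ for the representation space, its dimension and its character.

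\subsection{Surfaces, paths and holonomies}

A \emph{marked surface} $M$ consists of the following data.
\begin{itemize}
\item \emph{Surface:} a compact smooth two-manifold with a smooth positive area density. It may be disconnected or non-orientable, and it may have a boundary. The area of a subset $A$ is written $|A|$.
\item \emph{Marks:} finitely many disjoint smoothly embedded circles in the interior.
\item \emph{Constraints:} a conjugacy class of $G$ for each oriented mark and each oriented boundary circle. Reversing the orientation inverts the class.
\end{itemize}
We refer to marks and boundary circles as \emph{constrained circles}. By $M[l\mapsto x]$ we mean $M$ with the constraint on $l$ set to the class of $x$. If $l$ is an interior circle disjoint from the marks, this notation includes adding $l$ to the marks.

A \emph{path} is a Lipschitz path up to reparametrisation. We write $c_k\to c$ if the $c_k$ have the same endpoints as $c$, converge to $c$ uniformly in suitable parametrisations, and have lengths converging to that of $c$. A \emph{holonomy} is a map $h$ from paths to $G$ with $h(c^{-1})=h(c)^{-1}$ and $h(cc')=h(c)h(c')$. The set of holonomies carries the \emph{invariant $\sigma$-algebra} $\cI$. It is generated by the functions $f(h(l_1),\dots,h(l_n))$, where the $l_i$ are loops with a common base point and $f$ is continuous and invariant under simultaneous conjugation.

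Let $c_1,\dots,c_n$ be paths which, joined at their endpoints, form a connected family. A gauge transformation assigns an element $g_v\in G$ to each endpoint $v$, and replaces $h(c)$ by $g_vh(c)g_w^{-1}$ if $c$ runs from $v$ to $w$. Continuous gauge invariant functions of the $h(c_i)$ are functions of the kind just described. A finite measure on $\cI$ therefore determines a unique gauge invariant measure on $G^n$, which we call the \emph{law} of $(h(c_1),\dots,h(c_n))$.

\subsection{The axioms}

The following is the definition of \cite[Sec.\,3.1]{Le}.\footnote{In \cite{Le}, invariance is required under area-preserving bi-Lipschitz homeomorphisms. Our uniqueness proofs only use diffeomorphisms, while the fields in theorem \ref{thm:class} have the stronger invariance. All results thus hold for either version of (A4).}

\begin{defn}
A \emph{Markovian holonomy field} assigns to each marked surface $M$ a finite measure $\HF_M$ on $\cI$, with total mass denoted by $Z(M)$, subject to the following conditions.
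\begin{itemize}
\item[(A1)] The holonomy of each constrained circle lies in the prescribed class almost everywhere.
\item[(A2)] For each $A\in\cI$, the number $\HF_M(A)$ depends measurably on the constraints.
\item[(A3)] If $l$ is a smooth interior circle disjoint from the marks, then $\HF_M=\int_G\HF_{M[l\mapsto x]}\,dx$.
\item[(A4)] An area-preserving diffeomorphism $M\to M'$ which respects marks and constraints carries $\HF_M$ to $\HF_{M'}$.
\item[(A5)] $\HF_{M\sqcup M'}=\HF_M\otimes\HF_{M'}$.
\item[(A6)] Let $M'$ be obtained by cutting $M$ along a mark with constraint $x$. If the mark is two-sided, both new boundary circles inherit the constraint $x$; if it is one-sided, the new circle has constraint $x^2$. Then restricting holonomies to paths in $M'$ carries $\HF_M$ to $\HF_{M'}$.
\item[(A7)] If $M$ is connected and has no marks, then $\int_GZ(M[l\mapsto x])\,dx=1$ for each boundary circle $l$.
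\end{itemize}
The field is \emph{stochastically continuous} if
\begin{equation}\label{eq:sc}
 c_k\to c\qquad\Longrightarrow\qquad\int\dist\big(h(c_k),h(c)\big)\,d\HF_M\longrightarrow0\ .
\end{equation}
It is \emph{regular} if, in addition, $Z(M)$ is jointly continuous in the constraints and in a constant factor multiplying the area density.
\end{defn}

The \emph{disc amplitude} $Z_t(x)$ is the total mass for a disc of area $t$ with boundary constraint $x$. It does not depend on the choice of disc, by (A4) and fact (F1) of the appendix. A reflection of the disc shows that $Z_t(x^{-1})=Z_t(x)$.

\begin{rem}
In the language of \cite{DKR}, the state space of a circle consists of class functions on $G$, and the numbers $Z(M)$ are the kernels of the amplitudes. Inserting $\pi(h(c))$ amounts to placing a defect line labelled by $\pi$ on the path $c$. Axiom (A7), applied to an annulus, says that the constant function $1$ is reproduced whatever the size and position of the inner circle. This is the defining property of a scale and translation invariant state.
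\end{rem}

\subsection{Semigroups and the lattice formula}

\begin{defn}
A \emph{central semigroup} is a weakly continuous convolution semigroup $(q_t)_{t\ge0}$ of probability measures on $G$ with $q_0=\delta_1$, such that each $q_t$ is invariant under conjugation and inversion and has a square integrable density for $t>0$.
\end{defn}

\begin{lem}\label{lem:semigroup}
The densities $Q_t(x)$ of a central semigroup can be chosen jointly continuous in $t>0$ and $x\in G$. The set where $Q_t>0$ is an open normal subgroup of $G$ which does not depend on $t$.
\end{lem}

\begin{proof}
By Schur's lemma and invariance under inversion, $\int\pi\,dq_t$ is a real scalar. It is continuous and multiplicative in $t$, so it equals $e^{-tc_\pi}$ with $c_\pi\ge0$. Square integrability gives $\sum_\pi d_\pi^2e^{-2tc_\pi}<\infty$ for all $t>0$. Hence the series
\begin{equation}
 Q_t(x)=\sum_\pi d_\pi\,e^{-tc_\pi}\,\chi_\pi(x)
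\end{equation}
converges uniformly on each set $\{\mathrm{Re}\,t\ge t_0\}\times G$ with $t_0>0$. It is thus jointly continuous, and analytic in $t$.

The set $H_t=\{Q_t>0\}$ is open, contains $1$, and is stable under conjugation and inversion. From $Q_s*Q_t=Q_{s+t}$ we get $H_sH_t\subset H_{s+t}$, so that $H_t$ increases with $t$. If $Q_t(x)=0$, then $Q_s(x)=0$ for all $s\le t$, and by analyticity for all $s$. Therefore $H_t$ is independent of $t$ and is a subgroup.
\end{proof}

The semigroup is \emph{admissible} if $Q_t>0$ everywhere. By the lemma, this is automatic for connected $G$.

Let $M$ be a connected marked surface. A \emph{graph} in $M$ is a connected finite embedded graph $\Gamma$ whose edges are smooth and leave each vertex in distinct directions, and which contains every constrained circle as a union of edges. The edges not lying on a constrained circle are called \emph{ordinary}. The \emph{faces} are the components of $M\setminus\Gamma$. If the closure of each face is an embedded closed disc, we call $\Gamma$ a \emph{cell decomposition}.

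Orient the edges and denote the set of edges by $E$. Since the constrained circles are disjoint, the configurations on their edges which satisfy the constraints form a single gauge orbit. Let $U_\Gamma$ be the product of the invariant probability measure on this orbit with Haar measure on each ordinary edge. For a cell decomposition and a central semigroup, the \emph{lattice formula} is the measure
\begin{equation}\label{eq:lattice}
 \prod_{F}Q_{|F|}\big(h(\partial F)\big)\ U_\Gamma(dh)
\end{equation}
on $G^E$, where $F$ runs through the faces. This is an area-dependent relative of the lattice theory with defects in \cite[Sec.\,3]{DKR}; see \cite{RS} for an algebraic treatment of such state sums.

The only result about holonomy fields which we import is L\'evy's existence theorem. It is not needed for the uniqueness statements.

\begin{thm}[{\cite[Sec.\,4.3]{Le}}]\label{thm:levy}
For each admissible central semigroup there is a regular Markovian holonomy field with disc amplitude $Q_t$.
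\end{thm}

\begin{lem}\label{lem:dense}
Let $\mu,\mu'$ be finite measures on $\cI$ for a connected marked surface, both satisfying \eqref{eq:sc}. Suppose that, on every cell decomposition, the law of the edge holonomies under $\mu$ is at most their law under $\mu'$. Then $\mu\le\mu'$. In particular, equality on all cell decompositions implies $\mu=\mu'$.
\end{lem}

\begin{proof}
Let $f\ge0$ be a continuous invariant function of the holonomies of finitely many loops with a common base point. By (F2) these loops are limits of loops lying in cell decompositions, so \eqref{eq:sc} gives $\int f\,d\mu\le\int f\,d\mu'$. Thus $\mu\le\mu'$ on the $\sigma$-algebra of each finite family of loops. The union of these $\sigma$-algebras is an algebra generating $\cI$, and the monotone class theorem completes the proof.
\end{proof}

\section{Surfaces with holes}\label{sec:holes}

In this section and in sections \ref{sec:disc} and \ref{sec:fill}, $\HF$ is a stochastically continuous Markovian holonomy field.

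\subsection{Inserting the invariant state}

A \emph{perforated surface} is a marked surface in which some of the boundary circles, called \emph{holes}, carry no constraint. We require that each component of the complement of the marks contains a hole. If $l_1,\dots,l_r$ are the holes, we set
\begin{equation}
 \nu_M=\int_{G^r}\HF_{M[l_1\mapsto y_1,\dots,l_r\mapsto y_r]}\ dy_1\cdots dy_r\ .
\end{equation}

\begin{lem}\label{lem:holes}
Let $M$ be a perforated surface.
\\[.3em]
(i) $\nu_M$ is a probability measure and satisfies \eqref{eq:sc}.
\\[.3em]
(ii) Let $N\subset M$ be a compact subsurface which contains the constrained boundary circles, has the marks in its interior, and meets no hole. Assume that the remaining boundary circles of $N$ lie in the interior of $M$, and declare them to be holes. If each component of $M\setminus N$ contains a hole of $M$, then the restriction of $\nu_M$ to paths in $N$ is $\nu_N$.
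\\[.3em]
(iii) Let $l$ be a smooth interior circle, disjoint from the marks, such that $M$ is still perforated when $l$ is added to the marks. Then $\int f(h(l))\,d\nu_M=\int_Gf(x)\,dx$ for every continuous class function $f$. The same holds for any loop which is a limit of such circles.
\end{lem}

\begin{proof}
(i) Cut along all marks. By (A6) and (A5), the mass for given constraints is a product over connected surfaces without marks. Each of these has a hole, and integrating over its constraint gives $1$ by (A7). Property \eqref{eq:sc} follows by dominated convergence.
\\[.3em]
(ii) Use (A3) to add the new boundary circles of $N$ as marks, with Haar distributed constraints $x$, and cut along them. By (A6) and (A5), the restriction to $N$ is the measure for $N$ with constraints $x$, multiplied by the masses of the other pieces. These pieces have no marks and each has a hole of $M$. After integrating over the holes of $M$, each of them contributes the factor $1$. What remains is the integral over $x$, which is $\nu_N$.
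\\[.3em]
(iii) By (A3) and (A1), the left hand side is $\int_Gf(x)\,\nu_{M[l\mapsto x]}(1)\,dx$, and the mass in the integrand is $1$ by part (i). The statement about limits follows from \eqref{eq:sc}.
\end{proof}

\subsection{Moving a Wilson line}\label{sec:move}

Let $M$ be a connected marked surface and $\Gamma$ a graph in $M$. A \emph{perforation} of $\Gamma$ is a finite family $\cD$ of disjoint smooth closed discs in $M\setminus\Gamma$, with at least one disc in each face. Removing their interiors gives a perforated surface $M_\cD$.

Let $e$ be an ordinary edge. Around a segment in the interior of $e$ we can choose a rectangle $R$ with coordinates $(s,u)\in[0,1]\times[-\delta,\delta]$ such that
\begin{equation}\label{eq:chart}
 R\cap\Gamma=R\cap e=\{u=0\}\qquad\text{and the area density on $R$ is } ds\,du\ .
\end{equation}
Indeed, if the density in some tubular coordinates $(s,v)$ is $\rho\,ds\,dv$, take $u=\int_0^v\rho(s,v')\,dv'$. For a smooth function $\beta:[0,1]\to[0,\delta)$ vanishing near $0$ and $1$, let $e_\beta$ be the edge which follows $\{u=\beta(s)\}$ inside $R$ and agrees with $e$ outside $R$. Write $\Gamma_\beta$ for the graph in which $e$ is replaced by $e_\beta$.

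\begin{lem}\label{lem:move}
(i) The law $\nu_\Gamma$ of the edge holonomies of $\Gamma$ under $\nu_{M_\cD}$ is independent of the perforation $\cD$.
\\[.3em]
(ii) If we identify $e_\beta$ with $e$, then $\nu_{\Gamma_\beta}=\nu_\Gamma$.
\end{lem}

\begin{proof}
(i) Let $N$ be a regular neighbourhood of $\Gamma$ with smooth boundary which misses the discs in $\cD$. Its complement has one component in each face. By lemma \ref{lem:holes}\,(ii), the law in question is the law under $\nu_N$. For two perforations we can use the same $N$.
\\[.3em]
(ii) Choose $N$ such that $N\cap R=\{|u|\le\eta\}$, with $\eta+\max\beta<\delta$. Define $\psi$ on $N$ by $\psi(s,u)=(s,u+\beta(s))$ inside $R$ and as the identity outside $R$. This is an area-preserving diffeomorphism from $N$ onto a regular neighbourhood $N'$ of $\Gamma_\beta$. It is the identity near the constrained circles and on all edges other than $e$, and it takes $e$ to $e_\beta$. By (A4) it carries $\nu_N$ to $\nu_{N'}$. By the proof of part (i), these two measures compute $\nu_\Gamma$ and $\nu_{\Gamma_\beta}$.
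\end{proof}

In this sense a Wilson line is a topological defect once all faces are perforated. Part (i) even allows it to pass over a hole, as long as no face is left without one.

\subsection{The law of a perforated graph}

The next lemma is the key step of the paper.

\begin{lem}\label{lem:haar}
For every graph $\Gamma$ we have $\nu_\Gamma=U_\Gamma$.
\end{lem}

\begin{proof}
Fix an ordinary edge $e$, a rectangle $R$ as in \eqref{eq:chart}, and an integer $n\ge2$. Choose $\beta$ as above such that $\{\beta>0\}$ is a non-empty interval and $n\max\beta<\delta$. Put $e_i=e_{i\beta}$ for $i=0,\dots,n-1$, so that $e_0=e$. Consecutive edges $e_{i-1}$ and $e_i$ bound a lens-shaped region in $R$. Let $\cD$ consist of one disc in each face of $\Gamma$, chosen outside $R$, and one disc inside each lens. Then $\cD$ is a perforation of each of the graphs $\Gamma_{i\beta}$.

Consider the joint law under $\nu_{M_\cD}$ of $h(e_0),\dots,h(e_{n-1})$ and of the tuple $h'$ of holonomies of all edges of $\Gamma$ other than $e$. Write $\E$ for the expectation. By lemma \ref{lem:move},
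\begin{equation}\label{eq:same}
 \big(h(e_i),h'\big)\quad\text{has law $\nu_\Gamma$ for each $i$.}
\end{equation}

For $i\ne j$, the element $h(e_i)h(e_j)^{-1}$ is conjugate to the holonomy around the region between $e_i$ and $e_j$. Rounding off the two tips of this region exhibits its boundary as a limit of smooth circles in $R$, based at a point away from the tips. These circles enclose at least one hole, and the holes outside $R$ lie outside them. So lemma \ref{lem:holes}\,(iii) applies, and for non-trivial $\pi$ we obtain
\begin{equation}
 \E\,\tr\big(\pi(h(e_i))\,\pi(h(e_j))^*\big)=\int_G\chi_\pi(x)\,dx=0\qquad(i\neq j)\ .
\end{equation}
The average $A=\frac1n\sum_i\pi(h(e_i))$ therefore satisfies $\E\,\tr(AA^*)=d_\pi/n$.

Let $B$ be a continuous function of $h'$ with values in $\mathrm{End}(V_\pi)$. By \eqref{eq:same} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
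 \Big|\int\tr\big(\pi(h(e))\,B(h')\big)\,d\nu_\Gamma\Big|
 =\big|\E\,\tr\big(A\,B(h')\big)\big|
 \le\sqrt{d_\pi/n}\ \sup\|B\|_2\ ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The left hand side does not depend on $n$, so it vanishes. By the Peter--Weyl theorem, $h(e)$ is Haar distributed and independent of $h'$ under $\nu_\Gamma$.

This applies to every ordinary edge. The law of the remaining edges is a gauge invariant probability measure, and by (A1) it is carried by the orbit used in the definition of $U_\Gamma$. Hence $\nu_\Gamma=U_\Gamma$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The disc amplitude}\label{sec:disc}

Let $\cD=\{D_1,\dots,D_r\}$ be disjoint smooth closed discs in the interior of $M$ which miss the marks. Let $f$ be a bounded $\cI$-measurable function which only involves paths in $M_\cD$. Adding the circles $\partial D_j$ as marks and cutting along them gives
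\begin{equation}\label{eq:fill}
 \int f\,d\HF_M=\int_{G^r}\prod_jZ_{|D_j|}(y_j)\ \Big(\int f\,d\HF_{M_\cD[\partial D_j\mapsto y_j]}\Big)\,dy\ .
\end{equation}
If $M$ has holes already, we may integrate this identity over their constraints.

\begin{lem}\label{lem:disc}
The measures $q_t=Z_t(x)\,dx$, together with $q_0=\delta_1$, form a central semigroup.
\end{lem}

\begin{proof}
By (A7) the $q_t$ are probability measures, and we have seen that they are invariant under conjugation and inversion. Cutting a sphere of area $2t$ along an equator shows that its mass is $\int Z_t(x)^2dx$. This is finite, so $Z_t$ is square integrable.

Let $\Delta$ be a large round disc in the Euclidean plane whose boundary is a hole. For a smooth disc $D$ in its interior, \eqref{eq:fill} and (A7) show that $h(\partial D)$ has law $q_{|D|}$ under $\nu_\Delta$. Apply this to circles of varying radius through a fixed point, including the constant loop. Then \eqref{eq:sc} shows that $t\mapsto q_t$ is weakly continuous on $[0,\infty)$.

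Next take two disjoint smooth discs $\cD=\{D_1,D_2\}$ in $\Delta$. Join a point $o$ outside them to their boundaries by two smooth arcs, so that the arcs and the two circles form a graph. Let $\xi_1,\xi_2$ be the holonomies of the two resulting lassos based at $o$. View $\Delta_\cD$ as a sphere with three holes. By lemma \ref{lem:holes}\,(ii) we may shrink all three holes without changing the law of $(\xi_1,\xi_2)$. After this they form a perforation of the graph, so by lemma \ref{lem:haar} the pair $(\xi_1,\xi_2)$ is Haar distributed on $G^2$ under $\nu_{\Delta_\cD}$. Now \eqref{eq:fill} and (A1) show that its law under $\nu_\Delta$ is $q_{|D_1|}\otimes q_{|D_2|}$.

Finally, take a round disc of area $s+t$ in $\Delta$ and divide it by a chord starting at $o$ into pieces of areas $s$ and $t$. Let $D_1$ and $D_2$ exhaust the two pieces in such a way that the lassos converge to the boundaries of the pieces. With suitable orientations, $\xi_1\xi_2$ then converges in probability to the holonomy around the round disc. Hence $q_s*q_t=q_{s+t}$.
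\end{proof}

We call $(q_t)$ the \emph{semigroup of the field}, and we write $Q_t$ for its continuous density as in lemma \ref{lem:semigroup}. So far we only know that $Q_t=Z_t$ almost everywhere.

\subsection{Filling in the faces}\label{sec:fill}

We can now answer the question from the introduction.

\begin{thm}\label{thm:main}
Let $\HF$ be a stochastically continuous Markovian holonomy field. For every connected marked surface $M$ and every cell decomposition $\Gamma$ of $M$, the law of the edge holonomies under $\HF_M$ is given by the lattice formula \eqref{eq:lattice} for the semigroup of $\HF$. In particular, $\HF$ is regular and is determined by its semigroup.
\end{thm}

\begin{proof}
In each face $F$ choose smooth closed discs $D_F^0,D_F^1,\dots$ which exhaust $F$, each contained in the interior of the next. We take their boundaries to be inner parallels of $\partial F$ with rounded corners. Then $\partial D_F^k$, joined to a point of $\partial F$ by a short arc, converges to $\partial F$. Let $\cD^k$ be the perforation $\{D_F^k\}_F$ and put $\nu=\nu_{M_{\cD^0}}$. For $k\ge1$ the complement of $M_{\cD^k}$ in $M_{\cD^0}$ consists of annuli, each containing a hole. By lemma \ref{lem:holes}\,(ii), $\nu_{M_{\cD^k}}$ is a restriction of $\nu$.

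Let $f$ be a continuous gauge invariant function on $G^E$. We apply \eqref{eq:fill} to $\cD^k$. Since the constraints $y_j$ are integrated against Haar measure, we may replace $Z_t$ by $Q_t$ there. Together with (A1) this gives
\begin{equation}
 \int f\,d\HF_M=\int f\ \prod_FQ_{|D_F^k|}\big(h(\partial D_F^k)\big)\ d\nu\qquad\text{for all }k\ge1\ .
\end{equation}
As $k\to\infty$, the area $|D_F^k|$ tends to $|F|$, and by \eqref{eq:sc} the class of $h(\partial D_F^k)$ tends to that of $h(\partial F)$ in $\nu$-probability. By joint continuity of $Q$ and bounded convergence,
\begin{equation}
 \int f\,d\HF_M=\int f\ \prod_FQ_{|F|}\big(h(\partial F)\big)\ d\nu\ .
\end{equation}
The integrand on the right only involves the edges of $\Gamma$. Their law under $\nu$ is $U_\Gamma$ by lemma \ref{lem:haar}, and this proves \eqref{eq:lattice}.

The total mass of \eqref{eq:lattice} is continuous in the areas and in the constraints, so $\HF$ is regular. By lemma \ref{lem:dense} and (A5), the laws on cell decompositions determine $\HF$.
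\end{proof}

Note that the formula holds for all values of the constraints, although (A3) only relates different markings through an integral. Applied to a disc, it shows that $Z_t=Q_t$ everywhere.

\subsection{All semigroups occur}

\begin{thm}\label{thm:class}
Taking the disc amplitude is a bijection from stochastically continuous Markovian holonomy fields with values in $G$ to central semigroups on $G$. If $G$ is connected, every such field is one of those constructed by L\'evy in theorem \ref{thm:levy}.
\end{thm}

\begin{proof}
Injectivity is theorem \ref{thm:main}. Admissible semigroups are in the image by theorem \ref{thm:levy}, and for connected $G$ there are no others.

Let $Q_t$ be any central semigroup. For $\lambda>0$ put
\begin{equation}
 Q_t^\lambda=e^{-\lambda t}Q_t+1-e^{-\lambda t}\ .
\end{equation}
This replaces $c_\pi$ by $c_\pi+\lambda$ for non-trivial $\pi$ and defines an admissible central semigroup. Let $\HF^\lambda$ be the corresponding field. On a cell decomposition, the measure $e^{\lambda|M|}\HF_M^\lambda$ has density $\prod_F\big(Q_{|F|}(h(\partial F))+e^{\lambda|F|}-1\big)$ with respect to $U_\Gamma$. This density decreases as $\lambda\downarrow0$. By lemma \ref{lem:dense} and (A5), the measures $e^{\lambda|M|}\HF^\lambda_M$ decrease on all of $\cI$. They therefore converge in total variation to a finite measure $\HF_M$.

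Since area is additive, the measures $e^{\lambda|M|}\HF_M^\lambda$ satisfy (A1)--(A6). These axioms pass to the limit, in the case of (A3) by dominated convergence. The integral in (A7) equals $e^{\lambda|M|}$, which tends to $1$. Stochastic continuity follows from $\HF_M\le e^{|M|}\HF^1_M$. The disc amplitude of $\HF$ is $Q_t$.
\end{proof}

\begin{rem}
(i) Let $G$ be connected and simple. Suppose that the holonomy around a small disc is rarely large, in the sense that $q_t\{\dist(x,1)>\varepsilon\}=o(t)$ as $t\to0$ for each $\varepsilon>0$. Then the jump measure in Hunt's formula \cite{Hu} vanishes, and invariance under conjugation forces the generator to be a multiple of the Laplacian. So the axioms and this one condition characterise the Yang--Mills measure up to the coupling constant.
\\[.3em]
(ii) For finite $G$, the constant semigroup $q_t=\delta_1$ is central, but not admissible unless $G$ is trivial. Its field is the uniform measure on flat $G$-bundles. Up to an Euler term, its partition functions are those of the lattice topological field theory of the group algebra.
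\end{rem}

\section{Fields without normalisation}\label{sec:norm}

From the point of view of field theory, (A7) is the least natural axiom, since it prescribes what the invariant state is. If we multiply $\HF_M$ by $e^{a\eu(M)+b|M|}$, where $\eu$ is the Euler characteristic, then (A1)--(A6) are preserved and (A7) is lost. In this section we show that, under a positivity assumption, this is the only way in which (A7) can fail.

We assume that $\HF$ satisfies (A1)--(A6) and is regular. Write $Z_{n,t}(x_1,\dots,x_n)$ for the mass of a sphere of area $t$ with $n\ge1$ boundary circles, oriented as the boundary. By (A4) and (F1) this is well defined, symmetric, and unchanged when all arguments are inverted. We call $\HF$ \emph{non-degenerate} if $Z_{2,t}>0$ everywhere, and we assume this as well.

\subsection{Finding the invariant state}

\begin{lem}\label{lem:PF}
There are $a,b\in\mathbb R$ and a continuous class function $\varphi>0$ with $\varphi(x^{-1})=\varphi(x)$ and $\int\varphi^2dx=1$, such that for all $n\ge1$ and $t>0$
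\begin{equation}\label{eq:PF}
 \int_GZ_{n,t}(x_1,\dots,x_n)\,\varphi(x_1)\,dx_1=e^{a(2-n)+bt}\,\varphi(x_2)\cdots\varphi(x_n)\ .
\end{equation}
\end{lem}

\begin{proof}
Let $T_t$ be the operator on square integrable class functions with kernel $Z_{2,t}(x,y^{-1})$. This kernel is continuous, symmetric and strictly positive. Gluing a cylinder to the $i$'th boundary circle shows that $T_s$, acting in the $i$'th variable, takes $Z_{n,t}$ to $Z_{n,s+t}$. In particular $T_sT_t=T_{s+t}$.

By (F3), the largest eigenvalue of $T_1=T_{1/2}^2$ is simple and has a positive eigenfunction $\varphi$ of norm one. As $\varphi$ is a multiple of $T_1\varphi$, it is continuous and positive everywhere. By uniqueness it is invariant under inversion. The $T_t$ commute with $T_1$, so $\varphi$ is an eigenfunction of each of them. The eigenvalue is positive, multiplicative and continuous in $t$, and we write it as $e^{bt}$.

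Let $W_n$ be $e^{-bt}$ times the left hand side of \eqref{eq:PF}. Applying $T_s$ in the first variable shows that $W_n$ does not depend on $t$. Applying $T_1$ in any other variable then multiplies $W_n$ by $e^b$. Since this eigenvalue is simple and $W_n$ is continuous, $W_n=w_n\,\varphi(x_2)\cdots\varphi(x_n)$ for a constant $w_n\ge0$. We have $w_2=1$, and gluing in a disc gives $w_n=w_{n+1}w_1$. Hence $w_1>0$ and $w_n=w_1^{2-n}$. Put $a=\log w_1$.
\end{proof}

For the rest of this section we divide $\HF_M$ by $e^{a\eu(M)+b|M|}$, so that \eqref{eq:PF} holds with $a=b=0$. Then $\varphi$ is an invariant state.

\subsection{The invariant state is constant}

\begin{lem}\label{lem:const}
We have $\varphi=1$.
\end{lem}

\begin{proof}
Put $m_\pi=\int\chi_\pi\,\varphi^2dx$, which is real. We will show that there is a closed subgroup $K$ with $m_\pi=\dim V_\pi^K$ for all $\pi$.

\smallskip\noindent\emph{Circles around holes.}
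Take a sphere with $4n+1$ holes, and integrate the constraint on each hole against $\varphi(y)\,dy$. By \eqref{eq:PF} the result is a probability measure, and it satisfies \eqref{eq:sc} by dominated convergence. Denote its expectation by $\E$.

Consider disjoint smooth circles such that each component of their complement contains a hole, and cut along them. By \eqref{eq:PF}, each piece contributes one factor $\varphi(x)$ for each adjacent circle with constraint $x$. Every circle has two sides. The classes of the holonomies of the circles are therefore independent, each with law $\varphi^2dx$.

\smallskip\noindent\emph{Moments.}
Draw $4n$ simple loops at a point $o$ like the petals of a flower, each around one hole, with the last hole outside all of them. Order and orient them anti-clockwise, and call their holonomies $\xi_1,\dots,\xi_{4n}$. Put $h_i=\xi_1\cdots\xi_i$ and $A_i=\pi(h_i)$. For $i<j<k<l$ we have
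\begin{equation}
 h_i^{-1}h_j=\xi_{i+1}\cdots\xi_j\ ,\qquad
 h_i^{-1}h_j\,h_k^{-1}h_l=\xi_{i+1}\cdots\xi_j\ \xi_{k+1}\cdots\xi_l\ .
\end{equation}
A product of petals in increasing order becomes a smooth circle around the corresponding holes after an arbitrarily small change near $o$. For the two products $h_i^{-1}h_j$ and $h_k^{-1}h_l$, these circles can be chosen disjoint and not nested. Using \eqref{eq:sc} to pass to the limit, we find
\begin{equation}\label{eq:moments}
 \E\tr(A_i^*A_j)=m_\pi\ ,\quad
 \E\tr(A_i^*A_jA_k^*A_l)=m_\pi\ ,\quad
 \E\big[\tr(A_i^*A_j)\tr(A_k^*A_l)\big]=m_\pi^2\ ,
\end{equation}
where the first equation holds for all $i\ne j$.

Let $B_1,\dots,B_4$ be the averages of the $A_i$ over the four consecutive blocks of $n$ indices. Then \eqref{eq:moments} remains true with $B_1,B_2,B_3,B_4$ in place of $A_i,A_j,A_k,A_l$. The first equation also gives
\begin{equation}
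 \E\,\|B_r-B_1\|_2^2=2(d_\pi-m_\pi)/n\qquad(r=2,3,4)\ .
\end{equation}
All $B_r$ have operator norm at most one, so replacing each of them by $B_1$ changes the three expectations by $O(n^{-1/2})$.

\smallskip\noindent\emph{The subgroup.}
We have $B_1=\int\pi\,d\rho_n$ for the random probability measure $\rho_n=\frac1n\sum_{i\le n}\delta_{h_i}$. The space of probability measures on $G$ is compact, so a subsequence of the $\rho_n$ converges in law to a random probability measure $\rho$. Put $P_\pi=(\int\pi\,d\rho)^*(\int\pi\,d\rho)$. Then $0\le P_\pi\le1$ and
\begin{equation}
 \E\tr P_\pi=\E\tr P_\pi^2=m_\pi\ ,\qquad\E(\tr P_\pi)^2=m_\pi^2\ .
\end{equation}
Hence, almost surely, $P_\pi$ is a projection of rank $m_\pi$ for each of the countably many $\pi$. Fix one such $\rho$, and let $\check\rho$ be its image under inversion. The $P_\pi$ are the Fourier coefficients of $\check\rho*\rho$, so this probability measure is idempotent. By (F4) it is the Haar measure of a closed subgroup $K$, and $m_\pi=\dim V_\pi^K$.

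\smallskip\noindent\emph{Conclusion.}
The $m_\pi$ are non-negative integers with $\sum_\pi m_\pi^2=\int\varphi^4dx<\infty$, so only finitely many are non-zero. As $m_\pi$ is the multiplicity of $\pi$ in $L^2(G/K)$, the set $G/K$ is finite and $\varphi^2$ is its permutation character. Thus $\varphi^2$ is continuous, takes values in the positive integers, and has integral $1$. It is therefore identically $1$.
\end{proof}

This brings us to the last of our main results.

\begin{thm}\label{thm:norm}
Let $\HF$ satisfy (A1)--(A6), and let it be regular and non-degenerate. Then there are unique $a,b\in\mathbb R$ and a unique admissible central semigroup $Q$ such that
\begin{equation}
 \HF_M=e^{a\eu(M)+b|M|}\ \HF^Q_M
\end{equation}
for all marked surfaces $M$, where $\HF^Q$ is the Markovian holonomy field with semigroup $Q$.
\end{thm}

\begin{proof}
By lemmas \ref{lem:PF} and \ref{lem:const}, the rescaled field satisfies (A7) for spheres with boundary circles. Any connected surface $M$ with boundary can be cut into one such sphere along disjoint interior circles. By (A3) and (A6), $Z(M)$ is then a Haar integral of values of some $Z_{n,t}$. Integrating first over the constraint on a boundary circle of $M$ gives $1$. So (A7) holds in general, and theorem \ref{thm:main} applies.

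The lattice formula for a cylinder gives $Z_{2,t}(x,1)=Q_t(x)$ for the rescaled field, so $Q$ is admissible. Axiom (A7) for discs of varying area determines $a$ and $b$, and the disc amplitude then determines $Q$.
\end{proof}

\section{Outlook}\label{sec:outlook}

We end with two questions which our arguments do not answer.
\begin{enumerate}
\item Positivity of the measures enters in \eqref{eq:CS}, where it gives a bound that is uniform in the number of holes. Theories with a theta angle or with discrete torsion have complex weights. It would be interesting to find a substitute for positivity which admits these examples and still leads to a lattice formula.
\item Non-degeneracy is used in section \ref{sec:norm} to obtain a unique invariant state which vanishes nowhere. Some assumption of this kind is needed, as the zero measure shows. We have not classified the degenerate solutions of (A1)--(A6). The proof of lemma \ref{lem:const} suggests that subgroups of $G$ are relevant to this problem.
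\end{enumerate}

\appendix
\section{Appendix: Standard facts}\label{app}

\begin{itemize}
\item[(F1)] Two smooth positive area densities of the same total area on a compact connected orientable surface, possibly with boundary, are related by a diffeomorphism isotopic to the identity \cite{Mo,Ba}.
\item[(F2)] Give a connected marked surface a Riemannian metric in which the constrained circles are geodesics. Every path is a limit of piecewise geodesic paths with the same endpoints, see \cite[Ch.\,1]{Le}. Finitely many geodesic segments meet in finitely many points and segments, and so lie, after subdivision, in a cell decomposition with geodesic edges.
\item[(F3)] Let $T$ be a compact positive semi-definite operator on the $L^2$-space of a finite measure, given by a strictly positive kernel. Then $\|T\|$ is a simple eigenvalue, and it has an eigenfunction which is positive almost everywhere \cite[Thm.\,XIII.43]{ReS}.
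\item[(F4)] A probability measure $\mu$ on a compact group with $\mu*\mu=\mu$ is the Haar measure of a closed subgroup \cite{We}.
\end{itemize}

\end{document}
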